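\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\mbb}{\mathbb}
\newcommand{\UU}{\mathfrak U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SYM}{\mathrm{SYM}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tin}{\overrightarrow{\tau}}
\newcommand{\tout}{\overleftarrow{\tau}}

\title[Modified quantum covering groups]{A categorification of modified quantum covering groups in all types}
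\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum covering group, super Kac--Moody 2-category, quiver Hecke superalgebra, nondegeneracy, positivity}
\subjclass{17B37, 18N25}

\begin{document}
\begin{abstract}
The Nondegeneracy Conjecture of Brundan and Ellis is proved for all super Kac--Moody 2-categories, and their Decategorification Conjecture for all symmetrizable data. Thus every modified quantum covering group is categorified, and has a basis with structure constants in $\mbb N[q^{\pm1},\pi]$. In symmetric type this basis is shown to differ from the canonical basis as soon as an odd vertex has a neighbour.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The 2-categories of Khovanov--Lauda \cite{KL10} and Rouquier \cite{R08} categorify Lusztig's modified quantum groups. This rests on a basis theorem for their 2-morphisms, which Webster \cite{W16} proved for symmetrizable data and homogeneous parameters (see also \cite{BWW25}). In the super setting, the quantum group is replaced by a covering group \cite{HW,CHW}, which has a second parameter $\pi$ with $\pi^2=1$. It becomes a quantum group at $\pi=1$ and a quantum supergroup at $\pi=-1$. Its positive half is categorified by the quiver Hecke superalgebras of Kang--Kashiwara--Tsuchioka \cite{KKT}, by the results of \cite{HW,KKO12,KKO13}.

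Fan and Li \cite{FL13} took up the problem of categorifying the whole covering group, in the case of $\mathfrak{osp}(1|2)$. They realized its Schur quotients and the tensor products of its simple modules by perverse sheaves. They also identified its modified form with that of $\mathfrak{sl}(2)$ after adjoining $\sqrt{-1}$, and so found a basis with positive structure constants. This identification was extended to all bar-consistent Cartan data in \cite{CFLW}. On the even side of it, Fang and He \cite{FH1,FH2} have now proved that the canonical basis is positive in symmetric type.

A categorification in which $\pi$ is the parity shift was found in rank one by Ellis and Lauda \cite{EL}. Brundan and Ellis \cite{BE} defined a candidate $\UU$ in every type and made two conjectures. The \emph{Nondegeneracy Conjecture} says that certain diagrams, known to span the 2-morphisms of $\UU$, form a basis. The \emph{Decategorification Conjecture} says that the Grothendieck ring of $\UU$ is the modified covering group. They deduce the second from the first for bar-consistent data. The odd rank one case of the first was settled by Dupont--Ebert--Lauda \cite{DEL} and again by Brundan--Kleshchev \cite{BK}. The odd types of higher rank are recorded as open in \cite[\S1.4.1]{BS26}.

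In this paper we prove both conjectures. The basis theorem (Theorem \ref{thm-basis}) holds for every Cartan matrix, symmetrizable or not, and for all parameters and ground rings allowed in \cite{BE}. The identification of the Grothendieck ring (Theorem \ref{thm-K}) holds for every symmetrizable datum. Hence the entire modified covering group, in any rank, is categorified over $\mbb Z[q^{\pm1},\pi]$ and has a basis with structure constants in $\mbb N[q^{\pm1},\pi]$. No square root of $\pi$ is adjoined, and bar-consistency is not assumed. For example, type $A_1^{(1)}$ with one odd and one even vertex is covered, although \cite{CFLW} does not apply to it. For bar-consistent data a rescaling of our basis gives the form of positivity stated in \cite[Theorem 5.4]{FL13}.

Brundan and Ellis also expected this basis to be Clark's canonical basis \cite{C14} in symmetric type. We show that this fails, for all fields and parameters, whenever an odd vertex has a neighbour (Proposition \ref{prop-can}).

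\subsection{}
We test diagrams on the product of a lowest weight and a highest weight 2-representation whose dots have disjoint spectra. This strategy is due to Webster \cite{W16} and Brundan--Savage--Webster \cite{BSW23}, and the use of generating series for bubbles follows \cite{BSW20}. The factors come from the cyclotomic categorification theorem of \cite{KK,KKO12}. We need that theorem without a grading, and with an odd deformation parameter, which was treated in rank one in \cite{BK,ELV}. So we give a short new proof of it in Section \ref{sec-cyc}. What makes the signs manageable is a reformulation of the inversion relation as a problem in linear algebra which is the same for even and odd vertices (Section \ref{systems}).

Our construction is algebraic. We do not give a model of $\UU$ by perverse sheaves, nor a higher rank version of the graded multiple tensor products of \cite{FL13}.

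\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{}\label{data}
We use the conventions of \cite{BE}. Let $I$ be a set with a parity function $i\mapsto|i|$. Let $(-d_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $d_{ij}$ even whenever $i$ is odd. Let $\mathsf P$ be the weight lattice of a realization in which the roots $\alpha_i$ and the coroots $h_i$ are linearly independent. Let $\Bbbk$ be a supercommutative ring, with $2$ invertible if there is an odd vertex. Put $Q_{ii}=0$. For $i\ne j$ fix $Q_{ij}(x,y)=Q_{ji}(y,x)$ with even coefficients. It is a unit $t_{ij}$ if $d_{ij}=0$, and otherwise
\[
Q_{ij}(x,y)=t_{ij}x^{d_{ij}}+t_{ji}y^{d_{ji}}+\sum_{0<p<d_{ij},\ 0<r<d_{ji}}s_{ij}^{pr}x^py^r,
\]
where $t_{ij},t_{ji}$ are units, and only even powers of $x$ occur if $i$ is odd.

Let $\HH$ be the strict monoidal supercategory generated by objects $E_i$, dots $x:E_i\to E_i$ of parity $|i|$, and crossings $\tau:E_iE_j\to E_jE_i$ of parity $|i||j|$, with the following relations. Write $x_L,x_R$ for the dots on the left and right of two strands. Then on $E_iE_j$,
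\begin{equation}\label{qha}
\tau x_L-(-1)^{|i||j|}x_R\tau=\delta_{ij}=x_L\tau-(-1)^{|i||j|}\tau x_R,\qquad \tau^2=Q_{ij}(x_L,x_R).
\end{equation}
The last relation expresses $\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1$ as a polynomial in the dots \cite[\S1]{BE}. We shall not need to know which polynomial.

Strands are numbered from the right. Let $R_n=\bigoplus_\beta R(\beta)$ be the algebra of morphisms between words of length $n$, and $\Pol_n$ its subalgebra generated by the dots and the identities of words. Adding a strand on the left maps $R_n$ to $R_{n+1}$. By \cite[Corollary 3.15]{KKT}, over a field,
\begin{equation}\label{PBW}
R_n=\bigoplus_{w\in S_n}\tau_w\Pol_n=\bigoplus_{w\in S_n}\Pol_n\tau_w ,
\end{equation}
and the monomials in the dots form a basis of $\Pol_n$ on each word. Formulas involving $\pm$ are understood on one word at a time.

Put $y=x^2$, which is always even. On $E_iE_i$ put $\epsilon=(-1)^{|i|}$ and $\vartheta=x_L+\epsilon x_R$. Then (\ref{qha}) gives
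\begin{equation}\label{yslide}
y_L\tau-\tau y_R=\vartheta=\tau y_L-y_R\tau.
\end{equation}
It follows that the symmetric polynomials in $y_1,\dots,y_n$ are central in $R_n$. Define $\varphi=\tau$ on $E_iE_j$ for $i\neq j$, and on $E_iE_i$ define
\[
\varphi=y_L\tau-\tau y_L=(y_L-y_R)\tau-\vartheta=\tau(y_R-y_L)+\vartheta .
\]
By (\ref{qha}), $\varphi x_L=(-1)^{|i||j|}x_R\varphi$ and $\varphi x_R=(-1)^{|i||j|}x_L\varphi$. For $i=j$ we get $\varphi\vartheta=\vartheta\varphi$ and $\varphi\tau=-\vartheta\tau$, whence $\varphi^2=-\vartheta(\varphi-\vartheta)+\vartheta\varphi$. Thus
\begin{equation}\label{phi}
\varphi^2=Q_{ij}(x_L,x_R)\ \text{ if } i\ne j,\qquad \varphi^2=\vartheta^2\ \text{ if }i=j.
\end{equation}
Here $\vartheta^2$ is $(x_L+x_R)^2$ for even $i$ and $y_L+y_R$ for odd $i$.

\subsection{}\label{facts}
The 2-supercategory $\UU$ has objects $\lambda\in\mathsf P$. It is generated by 1-morphisms $E_i1_\lambda:\lambda\to\lambda+\alpha_i$, with $x$ and $\tau$ as above, and by right adjoints $F_i$ of the $E_i$, with even unit $\eta$ and counit $\varepsilon$. Let $\sigma:E_jF_i\to F_iE_j$ be the mate of $\tau$. One inverts $\sigma$ for $i\neq j$. With $h=\langle h_i,\lambda\rangle$, one also inverts
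\begin{equation}\label{inv}
\begin{aligned}
(\sigma,(\varepsilon x^k)_{0\le k<h})&:E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus h}&&\text{if }h\ge0,\\
(\sigma,(x^k\eta)_{0\le k<-h})&:E_iF_i1_\lambda\oplus1_\lambda^{\oplus -h}\to F_iE_i1_\lambda&&\text{if }h\le0,
\end{aligned}
\end{equation}
where the dots are on $E_i$. The dot on $F_i$ is by definition the mate of $x$. We recall four results of \cite{BE}.
\begin{itemize}
\item[(1)] $F_i$ is also left adjoint to $E_i$, up to parity.
\item[(2)] There is a Chevalley isomorphism from $\UU$ to its super-opposite, in which 2-morphisms are reversed. It sends $\lambda$ to $-\lambda$, and it exchanges $E_i$ with $F_i$ and, up to sign, their dots.
\item[(3)] Let $\Sym_i=\Bbbk[e_{i,1},e_{i,2},\dots]$ for even $i$. For odd $i$ adjoin to this an odd generator $\mathsf d_i$ with $\mathsf d_i^2=0$. Put $\SYM=\bigotimes_i\Sym_i$. The bubbles define a homomorphism $\SYM\to\End(1_\lambda)$. On $\Sym_i$ it is defined in the rank one 2-supercategory $\UU_i$, which is graded with $\deg x=2$. There it is a graded map, where $\deg e_{i,n}=2n$ for even $i$, while $\deg e_{i,n}=4n$ and $\deg\mathsf d_i=2$ for odd $i$.
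\item[(4)] Let $X,Y:\lambda\to\mu$ be words in the $E_i,F_i$. For each matching of their letters which respects colours and orientations, choose a reduced diagram, and a point on each strand. Let $B(X,Y)$ consist of these diagrams with any number of dots at the chosen points. Then $B(X,Y)$ spans $\Hom(X,Y)$ as a right $\SYM$-module \cite[\S8]{BE}.
\end{itemize}
The \emph{tails} of $(X,Y)$ are the letters $E$ of $X$ and $F$ of $Y$. Each strand begins at one tail. Unless we say otherwise, the chosen points are next to the tails.

\subsection{}\label{systems}
From here until Theorem \ref{thm-basis}, $I$ is finite and $\Bbbk=K$ is a field of characteristic zero.

A \emph{system} consists of vector spaces $M,N,V$, operators $u$ on $M$ and $N$, and linear maps $\sigma:M\to N$, $\varepsilon:M\to V$, $\eta:V\to N$ such that
\begin{equation}\label{sys}
u\sigma-\sigma u=\eta\varepsilon.
\end{equation}
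Make $\tM=M\oplus V[u]$ a $K[u]$-module by $u(m,p)=(um,up+\varepsilon m)$. For $p=\sum v_ku^k$ put
\[
\Sigma(m,p)=\sigma m+\sum_ku^k\eta v_k,\qquad L(m,p)=p+\sum_{k\ge0}\varepsilon(u^km)u^{-k-1}.
\]
The maps $\Sigma:\tM\to N$ and $L:\tM\to V((u^{-1}))$ are $K[u]$-linear. Write $V_h=V((u^{-1}))/u^{-h-1}V[[u^{-1}]]$. The system has \emph{index $h$} if
\[
(\Sigma,L):\tM\to N\oplus V_h
\]
is bijective. This map is block triangular, and on $u^{\max(0,-h)}V[u]$ it has an identity block. The remaining block is $(\sigma,\varepsilon u^k):M\to N\oplus V^h$ if $h\ge0$, and $(\sigma,u^k\eta):M\oplus V^{-h}\to N$ if $h\le0$. So index $h$ means that this block is bijective. In that case $L:\ker\Sigma\to V_h$ is bijective.

Let $\C$ be a supercategory on which $\HH$ acts. For objects $X,Y$ put $V=\Hom(X,Y)$ and
\[
N_{ij}=\Hom(E_iX,E_jY),\qquad M_{ij}=\int^{Z}\Hom(E_iZ,Y)\otimes\Hom(X,E_jZ).
\]
Thus $M_{ij}$ is spanned by symbols $f\otimes g$, with $fE_i(z)\otimes g=f\otimes E_j(z)g$. Define
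\[
\sigma(f\otimes g)=(-1)^{|i||j||f|}E_j(f)\,\tau\,E_i(g).
\]
For $i=j$ let $u$ act on $N=N_{ii}$ by composition with $x_Y$, and on $M=M_{ii}$ put
\[
u(f\otimes g)=\epsilon^{|f|+1}f\otimes x_Zg,\qquad\varepsilon(f\otimes g)=fg,\qquad\eta(v)=E_i(v).
\]
The relation $x_L\tau=1+\epsilon\tau x_R$ gives (\ref{sys}). We call this system $S_i(X,Y)$.

All these maps commute with precomposition in $X$. A homogeneous $\nu\in\End(Y)$ acts on $M,N,V$ by postcomposition, and on $\tM$ by $\nu(m,p(u))=(\epsilon^{|\nu|}\nu m,\nu p(\epsilon^{|\nu|}u))$. Then
\begin{equation}\label{post}
\Sigma(\nu z)=\nu\Sigma(z),\qquad L(\nu z)(u)=\nu L(z)(\epsilon^{|\nu|}u).
\end{equation}

Suppose that $\C=\bigsqcup\C_\lambda$ and $E_i\C_\lambda\subset\C_{\lambda+\alpha_i}$. We call $\C$ \emph{admissible} if $\sigma:M_{ij}\to N_{ij}$ is always bijective for $i\neq j$, and $S_i(X,Y)$ has index $\langle h_i,\lambda\rangle$ for all $X,Y\in\C_\lambda$.

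\begin{lem}\label{lem-adm}
A 2-representation of $\UU$ is admissible. If $\C$ is admissible, then the right $\C$-supermodules form a 2-representation of $\UU$.
\end{lem}

\begin{proof}
If $E_i$ has a right adjoint $F_i$, then $M_{ij}=\Hom(X,E_jF_iY)$ and $N_{ij}=\Hom(X,F_iE_jY)$. The maps $\sigma,\varepsilon,\eta$ become composition with the 2-morphisms of the same names. The operator $u$ becomes the dot on $E_i$, multiplied by $\epsilon$ in the case of $M$. So admissibility is the invertibility of the maps inverted in $\UU$.

On supermodules, $E_i$ extends by induction and has restriction as a right adjoint. Both functors preserve colimits. So invertibility can be tested on representable modules, where it is admissibility of $\C$.
\end{proof}

\section{A categorification of lowest weight modules}\label{sec-cyc}

\subsection{}
Let $\Lambda$ be a finite-dimensional supercommutative $K$-algebra. In this section $\HH$ and $R_n$ are taken over $\Lambda$. For each $i$ fix a monic polynomial $a_i\in\Lambda[x]$ of degree $\ell_i\ge1$, homogeneous for parity, such that
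\begin{equation}\label{normal}
a_ix\in(x+\Lambda)a_i .
\end{equation}
Let $a(x_1)\in R_n$ be $a_i(x_1)$ on the words ending in $E_i$. Let $J_n$ be the ideal it generates, with $J_0=0$, and put $A_n=R_n/J_n$. These algebras form a quotient $\C_a$ of $\HH$ on which $\HH$ acts from the left. We give the empty word a weight $\lambda'$ with $\langle h_i,\lambda'\rangle=-\ell_i$ for all $i$. Put
\[
\overline N=R_{n+1}/(J_nR_{n+1}+R_{n+1}J_n).
\]

\begin{lem}\label{lem-mackey}
For words $X,Y$ of length $n$ in $\C_a$, the maps $\sigma$ and $\Sigma$ lift to bijections from $M_{ij}$ (if $i\ne j$) and $\tM$ (if $i=j$) onto the part of $\overline N$ with source $E_iX$ and target $E_jY$.
\end{lem}

\begin{proof}
First work in $\HH$. By (\ref{PBW}), the right $R_n$-module $R_{n+1}$ is free on the elements $\tau_k\cdots\tau_nx_{n+1}^r$ with $1\le k\le n+1$, one for each colour of the new strand. The space $R_n\otimes_{R_{n-1}}R_n$ is likewise free on the $\tau_k\cdots\tau_{n-1}x_n^r\otimes1$ with $1\le k\le n$. The map $\sigma$ sends such an element to $\pm\tau_k\cdots\tau_nx_{n+1}^r$, modulo $\sum_sx_{n+1}^sR_n$. So $\sigma$ and $\Sigma$ are bijective for $\HH$. They are compatible with both actions of $R_n$, and we may factor out $J_n$ on both sides.
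\end{proof}

Put $\tin=\tau_1\cdots\tau_n$, $\tout=\tau_n\cdots\tau_1$ and $w=\tout\,a(x_1)\,\tin$. The element $w$ is a sum of endomorphisms of words. On a word $E_iY$ whose $k$-th strand has colour $j_k$, put $\Delta=\prod_{k\le n,\ j_k=i}(y_{n+1}-y_k)$. Let $q_k(x_{n+1},x_k)$ be the polynomial (\ref{phi}) for the colours $i,j_k$.

\begin{lem}\label{lem-w}
(a) The image of $J_{n+1}$ in $\overline N$ is $\sum_kx_{n+1}^kwR_n$.

(b) In $\overline N$ we have $\Delta^2w=\pm a_i(x_{n+1})\prod_{k=1}^nq_k(x_{n+1},x_k)$ on $E_iY$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the sum of the parabolic subalgebras $R_{n+1-m}\otimes R_m$ for $1\le m\le n$. It contains every product of generators in which some $\tau_m$ is missing. Since $a(x_1)$ supercommutes with the left factor of each of these subalgebras,
\begin{equation}\label{par}
a(x_1)\mathcal P\subset R_{n+1}J_n,\qquad\mathcal Pa(x_1)\subset J_nR_{n+1}.
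\end{equation}
Let $f$ be a dot or crossing in $R_n$, and $f^+$ its shift by one place to the left. Each correction term in a dot slide or braid move omits a crossing. Hence, modulo $\mathcal P$,
\[
\tin f\equiv\pm f^+\tin,\qquad\tin x_{n+1}\equiv\pm x_1\tin,\qquad\tin\Delta\equiv\pm\varphi_1\cdots\varphi_n,
\]
and symmetrically for $\tout$. By (\ref{par}) these congruences may be used as equalities next to $a(x_1)$ in $\overline N$. The element $f^+$ supercommutes with $a(x_1)$, so $wf=\pm fw$. Also $w$ commutes with $y_{n+1}$, and (\ref{normal}) gives $wx_{n+1}\in(\pm x_{n+1}+\Lambda)w$.

By (\ref{PBW}), $R_{n+1}=R_n\mathcal P+R_n[x_{n+1}]\tout=\mathcal PR_n+\tin R_n[x_{n+1}]$. So the image of $J_{n+1}$ is $R_n[x_{n+1}]\,w\,R_n[x_{n+1}]$, and (a) follows. Finally
\[
\Delta^2w=\Delta w\Delta=\pm\varphi_n\cdots\varphi_1\,a(x_1)\,\varphi_1\cdots\varphi_n,
\]
and (b) follows from (\ref{phi}).
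\end{proof}

\begin{prop}\label{prop-cyc}
The supercategory $\C_a$ is admissible, and each $A_n$ is finite-dimensional. If $Y$ has weight $\lambda$ and $h=\langle h_i,\lambda\rangle$, then $S_i(Y,Y)$ contains an element $w\in\ker\Sigma$ with
\begin{equation}\label{O}
L(w)=O(u)=\rho u^{-h}+\sum_{k>0}\rho_ku^{-h-k},\qquad\rho\in K^\times .
\end{equation}
The $\rho_k$ lie in the non-unital algebra generated by the dots on $Y$ and the non-leading coefficients of $a_i$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-w}(a), the image of $J_{n+1}$ has no component in which the leftmost colours $i,j$ differ. So $\sigma$ is bijective for $i\ne j$, by Lemma \ref{lem-mackey}.

Let $i=j$, and view $w$ in $\tM$ by Lemma \ref{lem-mackey}. Then $\ker\Sigma=\sum_ku^kwV$ and $\Sigma$ is onto. Apply $L$ to Lemma \ref{lem-w}(b). Since the $y_k$ are even, (\ref{post}) gives
\[
\prod_{j_k=i}(u^2-y_k)^2\cdot L(w)=\sum_kv_ku^k,
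\]
where $\sum x_{n+1}^kv_k$ is the right side of Lemma \ref{lem-w}(b). Its leading coefficient lies in $K^\times$. If $Y$ has $n_i$ strands of colour $i$, then $L(w)$ has degree
\[
\ell_i+\sum_{j_k\ne i}d_{ij_k}+2n_i-4n_i=-h.
\]
This proves (\ref{O}), and the assertion on the $\rho_k$ is visible from the same formula.

Now $L(\sum u^kwv_k)=O(u)\sum v_ku^k$, and multiplication by $O(u)$ is a bijection $V[u]\to V_h$. So $L:\ker\Sigma\to V_h$ is bijective, and the index is $h$. Finite-dimensionality follows by induction on $n$, because $A_{n+1}$ is a quotient of a sum of $A_n\otimes_{A_{n-1}}A_n$ and finitely many copies of $A_n$.
\end{proof}

\section{A product of lowest and highest weight 2-representations}

\subsection{}
Let $\widehat R_n$ be the inverse limit of the finite-dimensional quotients of $R_n$. As $R_n$ is finite over the central subalgebra $K[y_1,\dots,y_n]^{S_n}$, the completion is a base change over that subalgebra. So (\ref{PBW}) holds for $\widehat R_n$ and $\widehat{\Pol}_n$. Horizontal composition is continuous, and the $\widehat R_n$ form a monoidal supercategory.

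In it, Fitting's lemma for $y$ splits the identity of $E_i$ into two even idempotents. Adjoin their images, so that $E_i=E_i'\oplus E_i''$, with $x$ topologically nilpotent on $E_i'$ and invertible on $E_i''$. Call the result $\widehat\HH$. The superscripts $'$ and $''$ are called \emph{types}.

The crossing preserves the types $E'E'$ and $E''E''$, since their idempotents are central. On a mixed pair, $y_L-y_R$ is invertible, and we can write $\tau=\psi+\kappa$. For different colours $\psi=\tau$ and $\kappa=0$. For equal colours
\[
\psi=(y_L-y_R)^{-1}\varphi,\qquad\kappa=(y_L-y_R)^{-1}\vartheta.
\]
Thus $\psi$ exchanges the two types and $\kappa$ preserves them. For a word $W$ in $\widehat\HH$, let $W'$ and $W''$ be its subwords of the two types.

\begin{lem}\label{lem-psi}
(a) Let $x',x''$ be the dots on a mixed pair. Then $\psi^2=\sum_{k\ge0}x'^kg_k(x'')$, where the $g_k$ are Laurent polynomials and $g_0$ is a nonzero monomial. In particular $\psi$ is invertible.

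(b) Dots slide through $\psi$ with the sign rule. A crossing of two strands of one type slides through a strand of the other type, that is, $\tau_1\psi_2\psi_1=\psi_2\psi_1\tau_2$ and $\tau_2\psi_1\psi_2=\psi_1\psi_2\tau_1$.

(c) $\Hom(W'W'',V'V'')=\Hom(W',V')\,\widehat\otimes\,\Hom(W'',V'')$ for all words $W,V$.
\end{lem}

\begin{proof}
By (\ref{phi}), $\psi^2$ is $Q_{ij}$ or $-(y_L-y_R)^{-2}\vartheta^2$. This gives (a).

The first part of (b) holds because it holds for $\varphi$. For the second, take the component of the braid relation in which the strand of the minority type moves from one end to the other. The polynomial term preserves types, so it contributes nothing. Each of the two triple products contributes only the term displayed.

For (c), write a permutation as $w_1w_2$, where $w_2$ preserves the types of $W'W''$ and $w_1$ is a minimal coset representative. Each step in a reduced expression of $w_1$ exchanges two different types, so it defines a product $\psi_{w_1}$. This equals $\tau_{w_1}$ up to terms with fewer crossings. Hence the $\psi_{w_1}\tau_{w_2}$ form a basis, over the completed polynomials, of the morphisms with source $W'W''$. The target has all letters of type $'$ on the left only if $w_1=1$.
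\end{proof}

For each $W$ choose a composite $\xi_W:W\to W'W''$ of maps $\psi$, with $\xi_{WE_j''}=\xi_WE_j''$. For a homogeneous morphism $f$ between words of type $'$, Lemma \ref{lem-psi}(b) gives
\begin{equation}\label{xi}
\xi\circ(E_j''f)=(-1)^{|\xi||f|}(fE_j'')\circ\xi.
\end{equation}
Indeed an odd crossing has two odd strands, so the two maps $\psi$ through which it slides have even total parity.

\subsection{}\label{factors}
We now choose the two factors. Let $\Lambda$ be the exterior algebra on odd generators $c_i$ indexed by the odd vertices, and put $c_i=0$ for even $i$. Take
\[
a_i=x^{\ell_i}+x^{\ell_i-1}c_i,\qquad\C=\C_a.
\]
Condition (\ref{normal}) holds, since $a_ix=xa_i-2x^{\ell_i}c_i$ and $c_ia_i=\pm x^{\ell_i}c_i$. The element $a_i$ is invertible on $E_i''$, so the words ending in a letter of type $''$ vanish in the quotient $A_n$. By Lemma \ref{lem-psi}(a), so do all words containing such a letter. Hence all dots are nilpotent in $\C$.

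Next let $b_i\in K[x]$ be monic of positive degree with $b_i(0)\ne0$, and with $b_i\in K[x^2]$ for odd $i$. By the same argument with the types exchanged, all dots are invertible in $\C_b$, taken over $K$. By Lemma \ref{lem-adm} and Proposition \ref{prop-cyc}, the finite-dimensional $\C_b$-supermodules form a 2-representation. Twisting it by \ref{facts}(2) gives a 2-representation $\D$. Its morphism spaces are finite-dimensional. Its dots are invertible, because mates of isomorphisms are isomorphisms.

The empty word gives an object $D_0\in\D$ with $\End(D_0)=K$ and $E_iD_0=0$, whose weight takes the value $\deg b_i$ on $h_i$. In $S_i(D_0,D_0)$ the space $M$ is dual to $K[x]/(b_i)$. On it $u$ acts as $\pm x$ for even $i$, and $u^2$ acts as $\pm x^2$ for odd $i$, with a fixed sign. We absorb this sign into the choice of $b_i$. Thus, for any polynomials $b_i$ as above, we may arrange that
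\begin{equation}\label{bkills}
b_i(u)M=0\quad\text{in }S_i(D_0,D_0).
\end{equation}

\subsection{}
Start from the supercategory $(\Lambda\otimes\widehat\HH)\boxtimes\D$, with objects $(W,D)$. Adjoin even isomorphisms
\[
\iota:(WE_j'',D)\to(W,E_jD),
\]
natural in $W$ and $D$. Require that they carry each morphism of $\widehat\HH$ between words of type $''$ to its action on $D$. Finally impose $Wa_i(x)=0$ on $(WE_i',D)$. Let $\T$ be the additive envelope of the result. The presentation is stable under multiplication on the left, so $\widehat\HH$, and hence $\HH$, acts on $\T$. The weight of $(W,D)$ is the sum of $\lambda'$, the weight of $W$ and the weight of $D$.

\begin{lem}\label{lem-T}
Regarding words of $\C$ as words of type $'$ gives a fully faithful superfunctor $G:\C\boxtimes\D\to\T$. Each $(W,D)$ is isomorphic to $G(W',W''D)$.
\end{lem}

\begin{proof}
The isomorphism is $\xi_W$ followed by maps $\iota$. We define a $K$-linear functor $G'$ in the other direction, which need not preserve parity. Put $G'(W,D)=(W',W''D)$. Send $f:W\to V$ to the image of $\xi_Vf\xi_W^{-1}$ under Lemma \ref{lem-psi}(c). This makes sense because $\C$ and $\D$ have finite-dimensional morphism spaces, with nilpotent and invertible dots respectively. Send $g:D\to D_1$ to $(-1)^{|g||\xi_W|}1\otimes W''g$, and send $\iota$ to the identity.

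The image of $f$ has parity $|f|+|\xi_V|+|\xi_W|$, so the super interchange law is respected. The relations on $\iota$ hold because $\xi_{WE_j''}=\xi_WE_j''$. The last relation holds because $a_i(x)$ slides through $\xi$ up to sign, and arrives on the rightmost strand of type $'$. So $G'$ is well defined. We have $G'G=\mathrm{id}$, and the isomorphisms above give $GG'\cong\mathrm{id}$, as one sees on generators.
\end{proof}

\begin{thm}\label{thm-T}
The supercategory $\T$ is admissible.
\end{thm}

\begin{proof}
By Lemma \ref{lem-T} we may take $X=(X',D_1)$ and $Y=(Y',D_2)$ in $\C\boxtimes\D$, and compute $M_{ij}$ over $\C\boxtimes\D$. There $E_i'=E_i\boxtimes1$. By (\ref{xi}), $\iota\xi$ is a supernatural isomorphism $E_i''\cong1\boxtimes E_i$ on each weight space of $\C$. By Lemma \ref{lem-psi}(b) it is compatible with dots and crossings up to sign. Below, all signs depend only on the objects and on the parities of the two tensor factors. Such signs do not affect bijectivity, since they can be absorbed into the summands of the source or target.

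Split $M_{ij}$ and $N_{ij}$ into four summands each, according to the types of $E_i$ and $E_j$. The map $\sigma$ sends each of the two mixed summands of $M_{ij}$ to the corresponding summand of $N_{ij}$, by means of $\psi$. It sends the sum $M'\oplus M''$ of the pure summands to $N'\oplus N''$. The components $M'\to N''$ and $M''\to N'$ come from $\kappa$, so they vanish if $i\ne j$. The maps $\varepsilon$ and $\eta$ involve only pure summands.

\emph{Step 1: mixed summands.} For $E_i''$ and $E_j'$, both summands are
\[
\Hom(X',E_jY')\otimes\Hom(E_iD_1,D_2).
\]
Here $\sigma$ is the identity up to signs, because the map $\psi$ it uses is the one in $\xi$. For $E_i'$ and $E_j''$, both summands are
\[
\Hom(E_iX',Y')\otimes\Hom(D_1,E_jD_2).
\]
Here $\sigma$ uses $\xi^{-1}\psi^2$. In the notation of Lemma \ref{lem-psi}(a), it sends $f\otimes g$ to $\sum_k\pm fx^k\otimes g_k(x)g$. The dot on $E_iX'$ is nilpotent and $g_0(x)$ is invertible, so this map is triangular and bijective.

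\emph{Step 2: pure summands.} Up to signs, $\sigma:M'\to N'$ is the map $\sigma$ of $\C$ tensored with $\Hom(D_1,D_2)$. Similarly $\sigma:M''\to N''$ is the map $\sigma$ of $\D$ tensored with $\Hom(X',Y')$. This finishes the case $i\ne j$.

Let $i=j$, and discard the mixed summands. The same identifications show that the systems $(M',N',V)$ and $(M'',N'',V)$ have indices $h'$ and $h''$. These are the values of $h_i$ on the weights of $Y'$ and $D_2$. All the spaces are finite-dimensional. The operator $u$ is nilpotent on $M',N'$ and invertible on $M'',N''$. We must show that the whole system has index $h=h'+h''$. The dimensions agree, since $\dim M-\dim N=h\dim V$. So it is enough to show that
\[
\mathcal K=\{z\in\tM\mid\Sigma z=0,\ L(z)\in u^{-h-1}V[[u^{-1}]]\}
\]
is zero.

\emph{Step 3: vanishing of $\mathcal K$.} The dots on $Y'$ and the $c_i$ generate a nilpotent non-unital algebra $\mathfrak n$. By (\ref{post}) it preserves $\mathcal K$. So it suffices to show that an element $z\in\mathcal K$ killed by $\mathfrak n$ is zero. All coefficients of $L(z)$ are then killed by $\mathfrak n$.

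Let $\tM'=M'\oplus V[u]$ and $\tM''=M''\oplus V[u]$, which are submodules of $\tM$. Let $\Sigma',\Sigma''$ be the components of $\Sigma$ in $N',N''$. Choose $b\in K[u]$ with $b(0)\neq0$ and $bM''=0$. Then $bz\in\tM'$ and $\Sigma'(bz)=0$.

Take $w$ and $O(u)$ for $Y'$ from Proposition \ref{prop-cyc}. The space $\sum u^kwV$ lies in the kernel of $\Sigma'$ on $\tM'$, and $L$ maps it onto $V_{h'}$. So it is the whole kernel. Hence $bz=\sum u^kwv_k$ and $bL(z)=O(u)p$, where $p=\sum v_ku^k$. The coefficients $\rho_k$ of $O(u)$ lie in $\mathfrak n$. By descending induction on $k$, each $v_k$ is killed by $\mathfrak n$. Therefore
\begin{equation}\label{reg}
b(u)L(z)=\rho\,u^{-h'}p.
\end{equation}

We claim that if $z_1\in\tM''$ and $bL(z_1)\in uV[u]$, then $z_1\in u\tM''$. As $u$ is invertible on $M''$, we can write $z_1=u(m,0)+(0,p_1)$. We have $bL(m,0)\in V[u]$ because $bm=0$. So $bp_1\in uV[u]$, whence $p_1\in uV[u]$, and the claim follows.

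Choose $r\ge|h'|$ with $u^rM'=0$. Then $u^rz\in\tM''$. By (\ref{reg}) and repeated use of the claim, $u^rz=u^{r-h'}z_2$ for some $z_2\in\tM''$. Since $u$ is invertible on $N''$, we get $\Sigma''z_2=0$. Also
\[
L(z_2)=u^{h'}L(z)\in u^{-h''-1}V[[u^{-1}]].
\]
The second system has index $h''$, so $z_2=0$. Thus $u^rz=0$ and $L(z)=0$. Then $p=0$ by (\ref{reg}), and so $bz=0$. As $b$ and $u^r$ are coprime, $z=0$.
\end{proof}

\section{The basis theorem}

\subsection{}\label{bubbles}
We first replace the bubbles by generators which are easier to evaluate. Let $h=\langle h_i,\lambda\rangle$. The system $S_i(1_\lambda,1_\lambda)$ of $\UU$ has index $h$. So it contains a unique $z\in\ker\Sigma$ such that
\begin{equation}\label{oik}
L(z)=u^{-h}+\sum_{k>0}o_{i,k}u^{-h-k},\qquad o_{i,k}\in\End(1_\lambda).
\end{equation}
The $o_{i,k}$ are defined in $\UU_i$. By uniqueness, $o_{i,k}$ has degree $2k$ and parity $k|i|$ there. Since $\End(1_\lambda)$ is supercommutative, there is a homomorphism $o:\SYM\to\End(1_\lambda)$ with
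\[
e_{i,n}\mapsto o_{i,n}\quad(i\text{ even}),\qquad e_{i,n}\mapsto o_{i,2n},\quad\mathsf d_i\mapsto o_{i,1}\quad(i\text{ odd}).
\]

\begin{prop}\label{prop-up}
If $X,Y$ are words in the $E_i$ only, then $B(X,Y)$ is a $\SYM$-basis of $\Hom(X1_\lambda,Y1_\lambda)$.
\end{prop}

\begin{proof}
First let $\SYM$ act through $o$. Suppose that $\sum_kr_k\,o(p_k)=0$, where the $r_k$ are finitely many distinct elements $\tau_wx^\alpha$ of $B(X,Y)$, and $p_1\neq0$.

Choose the $\ell_i$ very large, with $\ell_i+\langle h_i,\lambda\rangle$ even for odd $i$. Choose $b_i$ of degree $\ell_i+\langle h_i,\lambda\rangle$. We can choose the weights so that the object $\mathbf v=(\varnothing,D_0)$ of $\T$ has weight $\lambda$. By Theorem \ref{thm-T} and Lemma \ref{lem-adm}, we may evaluate 2-morphisms of $\UU$ at $\mathbf v$. We have $\End(\mathbf v)=\Lambda$. Since $E_iD_0=0$, the morphisms between the objects $X\mathbf v$, for $X$ of length $n$, form the algebra $A_n$ of $\C$.

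In $S_i(\mathbf v,\mathbf v)$ we have $N=\Lambda[x]/(a_i)$, and $b_i(u)M=0$ by (\ref{bkills}). So the image of the element $z$ of (\ref{oik}) satisfies $b_iz=(0,p)$, where $p=b_iL(z)$ is monic of degree $\ell_i$. The equation $\Sigma(0,p)=0$ says that $p$ vanishes in $N$. Hence $p=a_i$, and
\[
L(z)=\frac{u^{\ell_i}+c_iu^{\ell_i-1}}{b_i(u)}.
\]
So $o(\mathsf d_i)$ acts as $c_i$. By choosing the leading coefficients of the $b_i$, we can give arbitrary values in $K$ to the finitely many $o(e_{i,n})$ which occur in $p_1$. As $\deg b_i$ is large, we can still take $b_i(0)\ne0$. Since $K$ is infinite, we can arrange that $o(p_1)$ acts as a nonzero element of $\Lambda$.

Let $\mathfrak m$ be the ideal of $\Lambda\otimes\Pol_n$ generated by the dots. Then $a(x_1)\in\mathfrak m^{\ell-1}$, where $\ell=\min\ell_i$. By (\ref{qha}), $\mathfrak m^k\tau_s\subset\tau_s\mathfrak m^k+\mathfrak m^{k-1}$. Hence
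\[
J_n\subset\bigoplus_w\tau_w\mathfrak m^{\ell-1-\binom n2}.
\]
For large $\ell$ the $r_k$ are therefore linearly independent over $\Lambda$ in $A_n$. This is a contradiction. So $B(X,Y)$ is independent over $o(\SYM)$, and $o$ is injective.

In particular $o$ embeds $\Sym_i$ in $\End_{\UU_i}(1_\lambda)$ as a graded algebra. By \ref{facts}(3) and (4), the bubbles give a graded surjection between the same two algebras. The graded pieces are finite-dimensional, so both maps are bijective. Thus $o$ differs from the bubble homomorphism by an automorphism of $\SYM$, and the proposition follows.
\end{proof}

\subsection{}
Suppose that there is a matching of $(X,Y)$, and let $n_i$ be its number of strands of colour $i$. Put $r=\sum n_i$. There are $r$ tails and $\prod n_i!$ matchings. Let $\mathcal Z$ be the polynomial ring over $K$ in all the $e_{i,n}$ and in $r$ further variables, one for each tail. It acts on $\Hom(X,Y)$, the variable of a tail acting by $y$ or its mate at that tail. All these operators are even, so they commute.

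Let $s$ be the number of odd vertices. By \ref{facts}(4), the $\mathcal Z$-module $\Hom(X,Y)$ is generated by $2^{r+s}\prod n_i!$ elements. These are the diagrams with at most one dot on each strand, multiplied by products of distinct $\mathsf d_i$. The set $B(X,Y)$ is a $\SYM$-basis exactly when these generators are independent over $\mathcal Z$. Since $\mathcal Z$ is a domain, this is equivalent to
\begin{equation}\label{rank}
\operatorname{rank}_{\mathcal Z}\Hom(X,Y)=2^{r+s}\prod n_i!\,.
\end{equation}

\begin{lem}\label{lem-rank}
For any words $Y_1,Y_2$, the $\mathcal Z$-modules
\[
\Hom(1_\lambda,Y_1E_jF_iY_2)\quad\text{and}\quad\Hom(1_\lambda,Y_1F_iE_jY_2)
\]
have the same rank.
\end{lem}

\begin{proof}
If $i\neq j$, then $\sigma$ is an isomorphism between them which commutes with the variables. Let $i=j$, and let $y$ be the variable of the displayed $F_i$. Tensor with the fraction field $\mbb K$ of the polynomial ring in the other variables. The two spaces become finitely generated $\mbb K[y]$-modules, while $\Hom(1_\lambda,Y_1Y_2)$ becomes finite-dimensional over $\mbb K$.

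By (\ref{inv}), $\sigma$ has finite-dimensional kernel and cokernel. By the mate of (\ref{yslide}), $\sigma y-y\sigma$ is a sum of maps which factor through $\Hom(1_\lambda,Y_1Y_2)$, so it has finite rank. The number $\dim\operatorname{coker}-\dim\ker$ is additive under composition and is unchanged by perturbations of finite rank. So it is the same for $y$ on the two modules. For a finitely generated $\mbb K[y]$-module this number is the rank.
\end{proof}

\begin{thm}\label{thm-basis}
Let $I$, $(d_{ij})$, $\Bbbk$ and $(Q_{ij})$ be any data as in Section \ref{data}. For all words $X,Y:\lambda\to\mu$, the space $\Hom_\UU(X,Y)$ is a free right $\SYM$-module with basis $B(X,Y)$.
\end{thm}

\begin{proof}
First let $I$ be finite and $\Bbbk=K$. We prove (\ref{rank}). Move the letters of $X$ to the target, one at a time from the left, by adjunction. A letter $E$ is moved by the defining adjunction, which matches $y$ with its mate. A letter $F$ is moved by \ref{facts}(1), and it is not a tail before or after the move. So these isomorphisms are $\mathcal Z$-linear, and we may assume that $X=1_\lambda$. By Lemma \ref{lem-rank} we may then assume that all letters $F$ of $Y$ precede all letters $E$. Moving the letters $F$ back to the source reduces us to Proposition \ref{prop-up}. None of these steps changes the $n_i$.

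Next let $\Bbbk_u$ be the ring generated over $\mbb Z[\frac12]$ by indeterminate parameters $t_{ij}^{\pm1},s_{ij}^{pr}$, subject to the conditions of Section \ref{data}. If there is no odd vertex, use $\mbb Z$ instead of $\mbb Z[\frac12]$. This ring is a domain of characteristic zero. Since $\UU$ is defined by generators and relations, it commutes with base change. Over $\Bbbk_u$, the free $\SYM$-module on $B(X,Y)$ maps onto $\Hom(X,Y)$. The map is injective, because its source is torsion-free and it is injective over the fraction field. Base change gives the theorem for any $\Bbbk$. (The auxiliary units which normalize the left adjunctions in \cite{BE} only rescale the diagrams.)

Finally, for infinite $I$, any relation in $\UU$ follows from the defining relations for a finite subset of $I$.
\end{proof}

\begin{rem}
As usual, the position of the dots is immaterial. By the relations of \cite{BE}, sliding a dot along its strand changes a diagram by a sign, up to terms with fewer crossings and terms with the same crossings and fewer dots. The straightening procedure which proves \ref{facts}(4) does not increase the number of crossings. So two choices of $B(X,Y)$ are related by a triangular matrix with invertible diagonal. In the graded setting of the next section, this independence also follows at once by comparing graded dimensions.
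\end{rem}

\section{Modified covering groups and positive bases}

\subsection{}\label{graded}
Let $\Bbbk$ be a field and $I$ finite. Assume that there are positive integers $d_i$ with $d_id_{ij}=d_jd_{ji}$, and that each $Q_{ij}$ is homogeneous when the dot of colour $i$ has degree $2d_i$. Then $\UU$ is graded. The crossing $\tau$ of colours $i,j$ has degree $d_id_{ij}$, and $\eta$ has degree $d_i(1+\langle h_i,\lambda\rangle)$ on $1_\lambda$.

Adjoin shifts, so that a morphism $Q^m\Pi^eX\to Y$ is a 2-morphism $X\to Y$ of degree $m$ and parity $e$. Then take the additive Karoubi envelope. Its morphism categories are Krull--Schmidt. Its split Grothendieck ring $K_0$ is an algebra over
\[
\A=\mbb Z[q^{\pm1},\pi]/(\pi^2-1),
\]
where $q$ and $\pi$ act by $Q$ and $\Pi$.

Put $\mbb L=\mbb Q(q)[\pi]/(\pi^2-1)$, $q_i=q^{d_i}$, $\pi_i=\pi^{|i|}$ and
\[
[n]_i=\frac{q_i^n-(\pi_iq_i)^{-n}}{q_i-(\pi_iq_i)^{-1}}.
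\]
The modified covering group $\Ud$ is the $\mbb L$-algebra generated by orthogonal idempotents $1_\lambda$ and by elements $e_i1_\lambda=1_{\lambda+\alpha_i}e_i$ and $f_i1_\lambda=1_{\lambda-\alpha_i}f_i$. The relations are
\[
(e_if_j-\pi^{|i||j|}f_je_i)1_\lambda=\delta_{ij}[\langle h_i,\lambda\rangle]_i1_\lambda
\]
and the super Serre relations among the $e_i$ and among the $f_i$, as in \cite{BE}. Its integral form ${}_\A\Ud$ is generated over $\A$ by the divided powers. We use two known results.
\begin{itemize}
\item[(1)] There is a surjective homomorphism $\gamma:{}_\A\Ud\to K_0$ sending $e_i1_\lambda$ and $f_i1_\lambda$ to the classes of $E_i1_\lambda$ and $F_i1_\lambda$ \cite{BE}.
\item[(2)] The simple graded $R(\beta)$-supermodules are absolutely irreducible, and none is evenly isomorphic to its parity shift. Let $n_\beta$ be their number up to shifts. The classes of words span $\mbb L\otimes K_0(R(\beta))$. The $\mbb L$-algebra defined by the super Serre relations has rank $n_\beta$ in weight $\beta$. See \cite{KKO12,KKO13}, and \cite{KL11} for even data.
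\end{itemize}

Call a word \emph{sorted} if all its letters $F$ precede all its letters $E$. Its \emph{content} is $(\beta,\beta')$, where $\beta$ and $\beta'$ are the sums of the simple roots of its letters $F$ and $E$. By (\ref{inv}), any word of length $m$ is a summand of a sum of shifted sorted words of length at most $m$. Let $R^-(\beta)$ be the image of $R(\beta)$ under \ref{facts}(2), a super-opposite copy of it.

\begin{lem}\label{lem-tri}
Consider sorted words of length $m$ with source $\lambda$, and factor out the 2-morphisms which are sums of 2-morphisms factoring through shorter words. Then no nonzero morphisms remain between words of different content. The words of content $(\beta,\beta')$ give the algebra $R^-(\beta)\otimes R(\beta')\otimes\SYM$.
\end{lem}

\begin{proof}
Between sorted words, choose the basis diagrams in the form $f_1f_2f_3$. Here $f_3$ contains the dotted caps, $f_1$ the dotted cups, and $f_2$ the dots on the through strands and the crossings among them. The factor $f_3$ depends only on the dotted caps, and $f_1$ only on the dotted cups. The factor $f_2$ is a downward diagram placed beside an upward one.

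We claim that a 2-morphism which factors through a word of length $k$ is a $\SYM$-combination of basis diagrams with at most $k$ through strands. We use induction on $k$. It is enough to treat a composite $fg$ of basis diagrams through a sorted word of length $k$. If $f$ has a cap or $g$ has a cup, then induction applies. Otherwise $fg=f_1(f_2g_2)g_3$. Expand $f_2g_2$ in the basis. The terms with $k$ through strands give basis diagrams, and induction applies to the others.

So the quotient has the diagrams without cups and caps as a $\SYM$-basis. The lemma follows from Theorem \ref{thm-basis} and (\ref{PBW}).
\end{proof}

Choose one indecomposable 1-morphism in each class under isomorphism and shifts. We take it to be a summand of an unshifted word. Let $\mathbf B\subset K_0$ be the set of their classes.

\begin{thm}\label{thm-K}
(a) The map $\gamma:{}_\A\Ud\to K_0$ is an isomorphism.

(b) The set $\mathbf B$ is an $\A$-basis of ${}_\A\Ud$ with structure constants in $\mbb N[q^{\pm1},\pi]$.

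(c) Suppose that the datum is bar-consistent, that is, $d_i\equiv|i|\bmod2$. Adjoin $t$ with $t^2=\pi$ and put $v=tq$. After its elements are multiplied by suitable powers of $t$, the basis $\mathbf B$ has structure constants in $\mbb N[v^{\pm1}]$.
\end{thm}

\begin{proof}
Fix $\lambda$ and $\mu$. Let $K^m\subset1_\mu K_01_\lambda$ be spanned by the indecomposable summands of shifted words of length at most $m$. By the Krull--Schmidt property and Lemma \ref{lem-tri}, the indecomposables which first occur in $K^m$ correspond to the simple graded supermodules of the algebras $R^-(\beta)\otimes R(\beta')\otimes\SYM$. Here $\beta'-\beta=\mu-\lambda$, and the heights of $\beta$ and $\beta'$ add up to $m$.

The part of $\SYM$ of positive degree kills these simple modules. By \ref{graded}(2) they are therefore the outer products of simple modules of $R^-(\beta)$ and $R(\beta')$. None of them is isomorphic to a nontrivial shift of itself. So $K^m/K^{m-1}$ is free over $\A$ of rank $\sum n_\beta n_{\beta'}$, and the sorted words span it over $\mbb L$. In particular $\mathbf B$ is an $\A$-basis of $K_0$.

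Let $\Ud^m\subset1_\mu\Ud1_\lambda$ be spanned by the monomials of length at most $m$. The defining relations and \ref{graded}(2) show that $\Ud^m/\Ud^{m-1}$ has dimension at most $\sum n_\beta n_{\beta'}$ at each of $\pi=\pm1$. By the previous paragraph $\gamma$ maps $\Ud^m$ onto $\mbb L\otimes K^m$. So it is injective on $\Ud^m$ for every $m$. Together with \ref{graded}(1) this proves (a). The structure constants of $\mathbf B$ are multiplicities of direct summands, which proves (b).

For (c) we use the grading modulo $4$ which underlies \cite{FL13,CFLW}. For a homogeneous 2-morphism $f$ put $\theta(f)=\deg f+2|f|\in\mbb Z/4$. By bar-consistency, $\theta$ vanishes on dots and on crossings of equal colours. On crossings of colours $i\ne j$ it takes a value $\theta_{ij}=\theta_{ji}\in\{0,2\}$. Order $I$, and write $\lambda=\lambda_0+\sum m_j\alpha_j$, with $\lambda_0$ a fixed representative of its coset modulo the root lattice. Put
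\[
\phi(E_i1_\lambda)=\sum_{j<i}m_j\theta_{ij},\qquad\phi(F_i1_{\lambda+\alpha_i})=d_i(1+\langle h_i,\lambda\rangle)-\phi(E_i1_\lambda),
\]
and extend $\phi$ additively to words. Then $\theta(f)=\phi(Y)-\phi(X)$ for $f:X\to Y$ equal to $x,\tau,\eta$ or $\varepsilon$. The same follows for the entries of the inverses adjoined in $\UU$, and hence for all nonzero homogeneous $f$.

Let $\phi(b)$ be the value of $\phi$ on the word chosen for $b\in\mathbf B$. If $q^m\pi^eb''$ occurs in $bb'$, then $m+2e=\phi(b)+\phi(b')-\phi(b'')$ in $\mbb Z/4$. Since $q^m\pi^e=v^mt^{-m-2e}$, the elements $t^{\phi(b)}b$ have structure constants in $\mbb N[v^{\pm1}]$.
\end{proof}

Part (a) extends to infinite $I$ by passing to the direct limit over finite subsets. In rank one, (c) with $t=\sqrt{-1}$ gives the positivity statement of \cite[Theorem 5.4]{FL13}. For bar-consistent data, the mere existence of a basis with structure constants in $\mbb N[v^{\pm1}]$ can also be obtained by combining \cite{CFLW} with \cite{W16}.

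\subsection{}
At $\pi=1$ the algebra $\Ud$ is Lusztig's modified quantum group, and the canonical basis of \cite{C14} specializes to Lusztig's. We now compare it with $\mathbf B$. The module used below generalizes an example of Kashiwara \cite{K12} for an even quiver Hecke algebra of type $A_1^{(1)}$. There it exists only for a special choice of parameters, but an odd vertex forces that choice.

\begin{prop}\label{prop-can}
Let the Cartan matrix be symmetric, with all $d_i=1$. Suppose that $d=d_{ij}>0$ for some odd vertex $i$ and some $j\ne i$. Then, for every field and all parameters as in Section \ref{graded}, the image of $\mathbf B$ at $\pi=1$ is not the canonical basis, even up to signs and powers of $q$.
\end{prop}

\begin{proof}
Let $\beta=2\alpha_i+d\alpha_j$, and let $Y$ be the word whose strands $1,2$ have colour $i$ and whose other $d$ strands have colour $j$. Let $S$ be the outer product of the simple graded supermodules of the nilHecke superalgebras $R(2\alpha_i)$ and $R(d\alpha_j)$. We have $x_2^2=0$ and $x_3^d=0$ on $S$ (see \cite[\S5]{EKL} for the odd case). Every monomial of $Q_{ij}(x_2,x_3)$ is divisible by $x_2^2$ or $x_3^d$, because $i$ is odd. So $Q_{ij}(x_2,x_3)$ kills $S$. Letting $\tau_2$ and the identities of all other words act by zero makes $S$ a simple $R(\beta)$-supermodule. Its character is supported on $Y$ alone.

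By Theorem \ref{thm-basis}, the indecomposable summands of the words in the $E$'s of weight $\beta$ correspond to the indecomposable projective $R(\beta)$-supermodules. At $\pi=1$ their classes form a basis of $\mathbf U^+_\beta1_\lambda$. Suppose that they are canonical up to units. Then, by \cite[25.2.6]{L93}, they are up to units the elements $b1_\lambda$, with $b$ in the canonical basis of $\mathbf U^+_\beta$. So some dual canonical basis element has character supported on $Y$ alone.

By \cite{VV11,R12}, this is the character of a simple module of the even quiver Hecke algebra over $\mbb C$ with $Q_{ij}=(x-y)^d$. On that module $\tau_2=0$, so $(x_2-x_3)^d=0$. The module is therefore the outer product of the simple graded modules of two nilHecke algebras, of ranks $2$ and $d$. But on this product $(x_2-x_3)^d=\pm d\,x_2x_3^{d-1}\ne0$, a contradiction.
\end{proof}

\end{document}
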